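\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\prcat}{\mathtt{PRCatSpec}}
\DeclareMathOperator{\cone}{\mathtt{Cone}}
\DeclareMathOperator{\interval}{\mathtt{Int}}
\DeclareMathOperator{\size}{size}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\lepr}{\leq_{PR}}

\title{Primitive recursive categoricity spectra at all finite levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if an infinite Boolean algebra is relatively $\Delta^0_n$-categorical, with $n<\omega$ least, then its primitive recursive categoricity spectrum is the cone above the $\Delta^0_n$ functions. This was previously known for $n\leq 3$. We also determine the spectrum of every equivalence structure. Here the pattern holds up to $\Delta^0_2$-categoricity and breaks at the next level, where the spectrum is such a cone exactly when the structure has an $s_1$-function. The same failure occurs for trees of finite height. The lower bounds at higher levels come from a general theorem on free tuples, which also gives the spectra of the ordinals below $\omega^\omega$.
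\end{abstract}

\maketitle

\section{Introduction}

A central theme of computable structure theory is the algorithmic complexity of isomorphisms. A computable structure is \emph{$\Delta^0_n$-categorical} if any two of its computable copies are isomorphic by a $\Delta^0_n$ map. Its \emph{degree of categoricity} is the least Turing degree, if there is one, that computes isomorphisms between all such copies \cite{fkm10}. In familiar classes this degree tends to be an iterate of the jump. This is so for equivalence structures, by an unpublished theorem of Csima and Ng (see \cite{bfrs19}), and for superatomic Boolean algebras \cite{baz13}. Relative to a sufficiently strong oracle, it is so for every countable structure \cite{cht17}.

Kalimullin, Melnikov and Ng \cite{kmn17} proposed asking such questions with unbounded search forbidden. A structure in a finite language is \emph{punctual} if its domain is $\omega$ and its functions and relations are primitive recursive. Every infinite computable equivalence structure, linear order or Boolean algebra has a punctual copy \cite{kmn17}. An oracle that is to produce isomorphisms in this setting must also supply bounds for the searches involved. Bazhenov, Koh and Ng \cite{bkn26a} showed that, at the lowest levels of the arithmetical hierarchy, the resulting picture nevertheless agrees with the Turing one. We ask how far the agreement extends.

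\subsection{Preliminaries}

Functions are total unless we say otherwise. Following \cite{km21}, we write $f\lepr g$ if $f$ is obtained from $g$ by a primitive recursive scheme, and we call the induced degrees \emph{PR-degrees}. We say that a PR-degree $\dd$ \emph{matches} $A$ with $B$ if there is an isomorphism $h:A\to B$ with $h,h^{-1}\lepr\dd$.

\begin{definition}[\cite{bk21}]
The spectrum $\prcat(A)$ of a punctual structure $A$ is the set of PR-degrees that match $A$ with each of its punctual copies. The set of PR-degrees that lie above all $\Delta^0_\alpha$ functions is denoted $\cone(\Delta^0_\alpha)$.
\end{definition}

A computable structure is \emph{relatively $\Delta^0_n$-categorical} if it is isomorphic to each copy $B$, computable or not, by a $\Delta^0_n(B)$ map. This implies $\Delta^0_n$-categoricity, and the following is immediate.

\begin{fact}\label{fact:upper}
If $A$ is $\Delta^0_n$-categorical, then $\cone(\Delta^0_n)\subseteq\prcat(A)$.
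\end{fact}

Lower bounds rest on three elementary observations.

\begin{lemma}\label{lem:tools}
Let $1\leq n<\omega$.
\begin{enumerate}[label=(\roman*)]
\item If every $\Delta^0_n$ function is bounded by a function $\lepr\dd$, then $\dd\in\cone(\Delta^0_n)$.
\item For every $\Delta^0_{n+1}$ function $g$, there is a function $t>g$ whose graph is $\Pi^0_n$.
\item If $f\not\leq_T X$, then some PR-degree lies above all $X$-computable functions but not above $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $n=1$, bound the running time. For $n>1$, a $\Delta^0_n$ function is the limit of a $\Delta^0_{n-1}$ approximation, which is $\lepr\dd$ by induction. It then suffices to bound the least modulus of convergence, which is $\Delta^0_n$.

(ii) Let $t(m)=1+\langle g(m),s_m\rangle$, where $s_m$ is the least stage from which a fixed $\Delta^0_n$ approximation to $g(m)$ is constant.

(iii) We build an oracle $p:\omega^2\to\omega$. At step $e$, the first $e$ columns are complete and $X$-computable, and finitely many other values are fixed. Filling in the rest with zeros gives an $X$-computable oracle, so the $e$-th scheme applied to it differs from $f$ at some input. Fix the values queried on that input, and complete column $e$ using the $e$-th total $X$-computable function.
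\end{proof}

Our starting point is the following theorem.

\begin{theorem}[\cite{bkn26a}]\label{thm:bkn}
Suppose that $A$ is punctual but not punctually categorical, and that $n$ is least such that $A$ is relatively $\Delta^0_n$-categorical. Then $\prcat(A)=\cone(\Delta^0_n)$ if $A$ is an equivalence structure or a linear order and $n\leq2$, if $A$ is a Boolean algebra and $n\leq 3$, or if $A$ is a tree and $n=1$.
\end{theorem}

Here \emph{punctually categorical} means that the spectrum contains every PR-degree. The paper \cite{bkn26a} also treats several linear orders with $n=3$. Its companion \cite{bkn26b} treats injection structures, and constructs a computably categorical one for which the conclusion fails.

\medskip

In this article we remove the bound on $n$ for Boolean algebras: the conclusion holds for \emph{every} finite $n$ (Theorem \ref{thm:ba}). We also determine the spectra of \emph{all} equivalence structures (Theorem \ref{thm:equiv}). For these, $\Delta^0_2$-categoricity suffices in place of its relative version, but at $n=3$ there are spectra that are not of the form $\cone(\Delta^0_\alpha)$ at all. The same is true of trees (Corollary \ref{cor:tree}).

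The proof for Boolean algebras in \cite{bkn26a} goes through McCoy's list of the relatively $\Delta^0_3$-categorical algebras \cite{mccoy02}. We use instead a lower bound for arbitrary structures (Theorem \ref{thm:free}), which also settles the ordinals below $\omega^\omega$ (Theorem \ref{thm:ord}). Several of our proofs let each coding location bound the position of the next one, a device that appears in \cite[Theorem 2.2]{bkn26b}.

We do not settle the case $n=3$ for arbitrary linear orders. Nor do we treat Boolean algebras that are not relatively $\Delta^0_n$-categorical for any finite $n$.

\section{Equivalence Structures}\label{sec:equiv}

The \emph{character} $\chi(E)$ of an equivalence structure $E$ is the set of pairs $(k,j)$ such that $E$ has at least $j$ classes of finite size $k$. It is $\Sigma^0_2$ when $E$ is computable. An \emph{$s_1$-function} for $E$, or for its character, is a computable $f(i,s)$, nondecreasing in $s$, whose limits $m_0<m_1<\cdots$ are sizes of finite classes of $E$. We use the following results of \cite{cchm06}.
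\begin{enumerate}[label=(E\arabic*)]
\item Every computable equivalence structure is relatively $\Delta^0_3$-categorical. It is relatively $\Delta^0_2$-categorical iff it has finitely many infinite classes or its finite classes have bounded size. It is computably categorical iff it is relatively so.
\item A $\Sigma^0_2$ character with an $s_1$-function is the character of a computable equivalence structure with no infinite classes.
\end{enumerate}
For a computable copy $C$, let $\size_C(x)$ be the size of the class of $x$ if this is finite, and $0$ otherwise. Theorem \ref{thm:bkn} covers the computably categorical structures, and the next theorem covers all others.

\begin{theorem}\label{thm:equiv}
Let $E$ be a punctual equivalence structure that is not computably categorical.
\begin{enumerate}
\item If $E$ is $\Delta^0_2$-categorical, then $\prcat(E)=\cone(\Delta^0_2)$.
\item If $E$ has infinitely many infinite classes and an $s_1$-function, then $\prcat(E)=\cone(\Delta^0_3)$.
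\item In all remaining cases,
\begin{equation}\label{eq:spec}
\prcat(E)=\{\dd\in\cone(\Delta^0_2):\size_C\lepr\dd\text{ for every computable }C\cong E\}.
\end{equation}
This set contains the PR-degree of a $\Delta^0_3$ function, and
\[\cone(\Delta^0_3)\subsetneq\prcat(E)\subsetneq\cone(\Delta^0_2).\]
In particular, it is not $\cone(\Delta^0_\alpha)$ for any $\alpha$.
\end{enumerate}
\end{theorem}

Case (3) does occur. Kach and Turetsky \cite{kt09} constructed computable equivalence structures with infinitely many infinite classes, finite classes of unbounded size, and no $s_1$-function, one of which is $\Delta^0_2$-categorical and one of which is not (see also \cite{dmn15}). Case (1) is new for the first, and case (3) applies to the second. By the theorem of Csima and Ng, the structures in cases (2) and (3) all have degree of categoricity $\mathbf 0''$, so the Turing degrees do not separate these cases.

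By (E1) and Theorem \ref{thm:bkn}, we may assume for the rest of the section that $E$ has infinitely many infinite classes and finite classes of unbounded size. Any computable construction of a copy of $E$ can then be slowed down to a punctual one: each number that the construction does not claim in time is put into one fixed infinite class. In particular, every computable copy is computably isomorphic to a punctual one.

\begin{lemma}\label{lem:eqd2}
$\prcat(E)\subseteq\cone(\Delta^0_2)$. Hence every member of $\prcat(E)$ matches any two computable copies of $E$.
\end{lemma}

\begin{proof}
Let $\dd\in\prcat(E)$, and let $g$ be a nondecreasing $\Delta^0_2$ function. Since $\emptyset'$ can enumerate the finite classes, we may increase $g$ so that at least $m+2$ finite classes of $E$ meet $[0,g(m)]$. Take $t>g$ with $\Pi^0_1$ graph.

\emph{Construction:} We build a punctual $B$ with one infinite class for padding and a class $B_{y,u}$ for each pair $(y,u)$. The class $B_{y,u}$ has no element below $u$. It copies the $y$-th class of $E$ until we see that $u\neq t(y)$, and if this happens it becomes infinite.

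\emph{Verification:} The finite classes of $B$ correspond to those of $E$, so $B\cong E$. A finite class that meets $[0,g(m)]$ has the form $B_{y,t(y)}$ with $y<m$, so there are at most $m$ of them.

Let $h\lepr\dd$ be an isomorphism from $E$ to $B$, and let $H(x)=\max_{a\leq x}h(a)$. If $x\geq g(m)$, then $m+2$ finite classes of $E$ meet $[0,x]$, and their images cannot all meet $[0,g(m+1)]$. Thus $H(x)>g(m+1)$. The function $m\mapsto H^m(g(0))$ is therefore $\lepr\dd$ and bounds $g$. Now apply Lemma \ref{lem:tools}(i).
\end{proof}

\begin{lemma}\label{lem:eqd3}
If $E$ has an $s_1$-function, then $\prcat(E)=\cone(\Delta^0_3)$.
\end{lemma}

\begin{proof}
One inclusion follows from (E1) and Fact \ref{fact:upper}. Let $f$ be an $s_1$-function with limits $m_i$. We may assume that $f(i,s)>i$ for all $i,s$. Let $g$ be a nondecreasing $\Delta^0_3$ function, and take $t>g$ with $\Pi^0_2$ graph. Fix a computable approximation in which $y=\langle m,u\rangle$ \emph{fires} infinitely often iff $u=t(m)$.

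\emph{Construction:} For each $y$ we build a class $Z_y$. It has a pointer $i$, and at stage $s$ it has size $f(i,s)$. When $Z_y$ is started, and whenever $y$ fires, the pointer is set to an unused even number larger than $y$ and than the current size of $Z_y$. Thus $Z_{\langle m,u\rangle}$ is infinite iff $u=t(m)$, and the finite classes $Z_y$ have distinct sizes of the form $m_{2i}$.

The set $U$ of these sizes is $\Delta^0_2$, since $|Z_y|>y$. Writing $U(k)$ for its characteristic function, the character
\[\{(k,j):j\geq1\text{ and }(k,j+U(k))\in\chi(E)\}\]
is $\Sigma^0_2$ and has the $s_1$-function $f(2i+1,s)$. By (E2), it is realised by a computable structure with no infinite classes. Let $B$ be the disjoint union of this structure and the $Z_y$, numbered so that $Z_{\langle m,u\rangle}$ has no element below $u$.

\emph{Verification:} We have $B\cong E$, and at most $m$ infinite classes of $B$ meet $[0,g(m)]$. By adding new infinite classes to $E$, we obtain a computable copy $A$ with a computable list $a_0,a_1,\dots$ of representatives of distinct infinite classes. Every isomorphism $h:A\to B$ satisfies $\max_{i\leq m}h(a_i)>g(m)$. Lemmas \ref{lem:eqd2} and \ref{lem:tools}(i) finish the proof.
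\end{proof}

Without an $s_1$-function, the infinite classes can never be made sparse.

\begin{lemma}\label{lem:chase}
If $E$ has no $s_1$-function, then in each computable copy, the least element of the $j$-th infinite class is bounded by a computable function of $j$.
\end{lemma}

\begin{proof}
For each $v\geq1$, search for a set $D_v$ of $v$ classes, each with at least $v$ elements. For $k\geq 1$, let $\varphi(k)\leq\infty$ be the least size of a class in $\bigcup_{v\geq k}D_v$. Then $\varphi$ is nondecreasing and $\varphi(k)\geq k$. Moreover, $\varphi(k)\geq j$ iff every class in $\bigcup_{k\leq v<j}D_v$ has at least $j$ elements, which is a c.e.\ condition. So $\varphi(k)=\lim_s\varphi(k,s)$ for a computable approximation that is nondecreasing in both arguments.

If every $\varphi(k)$ were finite, then $f(0,s)=\varphi(1,s)$ and $f(i+1,s)=\varphi(f(i,s)+1,s)$ would define an $s_1$-function. Hence $\varphi(k)=\infty$ for some $k$. For every $v\geq k$, the set $D_v$ then consists of $v$ infinite classes, and this gives the bound.
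\end{proof}

\begin{lemma}\label{lem:formula}
If $E$ has no $s_1$-function, then \eqref{eq:spec} holds.
\end{lemma}

\begin{proof}
We first build a computable copy $S$. Whenever a class of $E$ reaches a new size $k$, start a class of size $k$ in $S$, and make it infinite if the class of $E$ grows again. Then $S\cong E$. Finiteness of a class is $\Pi^0_1$ in $S$, so $\size_S$ is $\Delta^0_2$. If $\dd\in\prcat(E)$ and $C$ is a computable copy, Lemma \ref{lem:eqd2} gives an isomorphism $h:C\to S$ with $h\lepr\dd$. Thus $\size_C=\size_S\circ h\lepr\dd$.

Conversely, let $\dd$ belong to the right side of \eqref{eq:spec}, and let $B,C$ be computable copies. Order classes by their least elements. For each $k\leq\infty$, let $h$ send the $i$-th element of the $j$-th class of size $k$ in $B$ to the $i$-th element of the $j$-th class of size $k$ in $C$. By symmetry, it suffices to show that $h\lepr\dd$.

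For finite $k$, let $Z(x,k)=h(x)$ if the class of $x$ has size exactly $k$, and $Z(x,k)=0$ otherwise. This is a total $\Delta^0_2$ function, and $h(x)=Z(x,\size_B(x))$ on the finite classes.

If the class of $x$ is infinite, we find $i$ and $j$ by bounded counting, using $\size_B$. We then find the $j$-th infinite class of $C$ using $\size_C$, in a search bounded by Lemma \ref{lem:chase}. Finally, the function giving the $i$-th element of a class, or $0$ if there is none, is total and $\Delta^0_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Part (1) follows from Fact \ref{fact:upper} and Lemma \ref{lem:eqd2}, and part (2) is Lemma \ref{lem:eqd3}. In case (3), Lemma \ref{lem:formula} gives \eqref{eq:spec}. Some $\size_C$ is not $\Delta^0_2$, since otherwise the isomorphisms just constructed would all be $\Delta^0_2$. So $\prcat(E)\subsetneq\cone(\Delta^0_2)$ by Lemma \ref{lem:tools}(iii).

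Let $w(e,x)=\Phi^{\emptyset'}_e(x)+1$ if this converges, and $w(e,x)=0$ otherwise. Every total $\Delta^0_2$ function is $\lepr w$. So is every $\size_C$, because it is a partial $\Delta^0_2$ function extended by zeros. Hence the PR-degree of $w$ lies in $\prcat(E)$. Since $w$ is $\Delta^0_3$, diagonalising over all schemes gives a $\Delta^0_3$ function that is not $\lepr w$. Thus $\cone(\Delta^0_3)\subsetneq\prcat(E)$.
\end{proof}

\section{Free Tuples}\label{sec:free}

We recall the back-and-forth relations on tuples of equal length. We write $\bar a\leq_0\bar b$ if the tuples satisfy the same atomic formulas. We write $\bar a\leq_{k+1}\bar b$ if for every $\bar d$ there is $\bar c$ with $\bar b\bar d\leq_k\bar a\bar c$. These relations are preorders, they shrink as $k$ grows, and they pass to corresponding subtuples. For $k\geq1$, we have $\bar a\leq_k\bar b$ iff every infinitary $\Pi_k$ formula true of $\bar a$ is true of $\bar b$ \cite[Chapter 15]{ak00}. The following notion goes back to Ash \cite{ash87}.

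\begin{definition}
For $n\geq1$, a tuple $\bar a$ is \emph{$n$-free over $\bar c$} if for every $\bar b$ there are $\bar a',\bar b'$ such that $\bar c\bar a\bar b\leq_{n-1}\bar c\bar a'\bar b'$ and $\bar c\bar a\not\leq_n\bar c\bar a'$.
\end{definition}

Note that if $\bar a$ is $n$-free over $\bar c\bar d$, then $\bar d\bar a$ is $n$-free over $\bar c$.

\begin{fact}[see \cite{ak00,mon15,monbook}]\label{fact:scott}
No tuple of a countable structure is $n$-free over $\bar c$ iff the structure has a Scott family of infinitary $\Sigma_n$ formulas over $\bar c$. In that case, $\bar c\bar a\leq_n\bar c\bar a'$ implies that $\bar a$ and $\bar a'$ are automorphic over $\bar c$, and the structure has an infinitary $\Sigma_{n+2}$ Scott sentence. A computable structure is relatively $\Delta^0_n$-categorical iff it has a c.e.\ Scott family of computable $\Sigma_n$ formulas over some $\bar c$.
\end{fact}

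\begin{theorem}\label{thm:free}
Let $n\geq1$, and let $A$ be a computable structure with domain $\omega$ in which $\leq_0,\dots,\leq_n$ are computable. Suppose that there is a computable $F$ such that $F(\bar c)$ is $n$-free over $\bar c$ for every $\bar c$. If $\dd\in\cone(\Delta^0_1)$ matches $A$ with each of its computable copies, then $\dd\in\cone(\Delta^0_{n+1})$.
\end{theorem}

This is a primitive recursive counterpart of the lower bound of Csima and Harrison-Trainor \cite{cht17}. The new difficulty is that we cannot search for the place where information has been coded. We shall build two copies at once, each of which bounds the coding locations of the other.

A \emph{condition} is a pair $p=(p^0,p^1)$ of tuples from $A$, each without repetitions. We write $p\subseteq q$ if each $p^i$ is an initial segment of $q^i$. We write $p\leq_kq$ if for each $i$ we have $p^i\leq_k\bar x$ for an initial segment $\bar x$ of $q^i$. These relations are transitive, $p\subseteq q$ implies $p\leq_kq$, and
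\begin{equation}\label{eq:pull}
p\leq_{k+1}q\quad\Longrightarrow\quad q\leq_kp'\text{ for some }p'\supseteq p.
\end{equation}

Consider the following game. In round $s$, the opponent plays a number $y_s$ and a condition $p_s$, which must extend our previous move if $s>0$. We reply with a condition $q_s\geq_kp_s$ whose tuples are both longer than those of $p_s$. A \emph{$k$-strategy} is a computable rule for doing so, whatever the numbers $y_s$ may be. For each $i<2$, the atomic types of the tuples $q^i_s$ increase to an atomic diagram on $\omega$.

The next lemma is a finite case of Montalb\'an's game metatheorem \cite{monbook}. We include a proof for completeness.

\begin{lemma}\label{lem:game}
Let $k\leq n$, and let $f$ be a $\Delta^0_{k+1}$ function. Every $k$-strategy has a run in which $y_s=f(s)$ for all $s$ and both diagrams are computable.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, the opponent starts with the empty condition and then repeats our moves.

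Let $\sigma$ be a $(k+1)$-strategy, and let $f(j)=\lim_sf(j,s)$ with a $\Delta^0_{k+1}$ approximation. We define a $k$-strategy $\tau$. It keeps a finite run $(p_0,y_0),\dots,(p_{l-1},y_{l-1})$ of $\sigma$, and always plays the last reply of $\sigma$. In round $s$ it receives a condition $p$ and a number, which it reads as a sequence $z_0,\dots,z_s$.

If $y_j=z_j$ for all $j<l$, then $\tau$ appends $(p,z_l)$ to the run. Otherwise let $j$ be least with $y_j\neq z_j$. Since $p_j\leq_{k+1}p$, by \eqref{eq:pull} it can search for $p'\supseteq p_j$ with $p\leq_kp'$. It then replaces all terms from the $j$-th onwards by the single term $(p',z_j)$. In either case the new reply of $\sigma$ is a legal move for $\tau$.

Apply the inductive hypothesis to $\tau$ and $s\mapsto\langle f(0,s),\dots,f(s,s)\rangle$. By induction on $j$, the $j$-th term of the simulated run is eventually defined and constant, with $y_j=f(j)$. The limit is a run of $\sigma$. Each of its replies was played by $\tau$, so the two runs have the same diagrams.
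\end{proof}

Next we show that finitely many guesses about an isomorphism can be defeated in a single move. Fix a tuple $\bar p$ and a number $r\leq|\bar p|$, and let $\bar u=\bar p\restriction r$. A \emph{guess} is a pair $(\bar c,\bar v)$, where $\bar c\in A^r$ and $\bar v$ is a tuple of positions below $|\bar p|$ of the same length as $F(\bar c)$. For a tuple $\bar q$ that begins with $\bar u$, let $\bar q(\bar v)$ list its entries at these positions. The guess is \emph{alive for $\bar q$} if
\[\bar u\leq_n\bar c\quad\text{and}\quad\bar cF(\bar c)\leq_n\bar u\,\bar q(\bar v).\]
This is a decidable property.

\begin{lemma}\label{lem:escape}
Given finitely many guesses, there is a tuple $\bar q\geq_{n-1}\bar p$ that begins with $\bar u$ and for which none of them is alive.
\end{lemma}

\begin{proof}
Say that $\bar z$ \emph{refutes} $\bar t$ if $|\bar z|\geq|\bar t|$ and there is no $\bar d$ with $\bar z\leq_{n-1}\bar t\bar d$. Then $\bar t\not\leq_n\bar x$ iff some extension of $\bar x$ refutes $\bar t$. Also, if $\bar z$ refutes $\bar t$ and $\bar z\leq_{n-1}\bar z'$, then $\bar z'$ refutes $\bar t$.

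Start with $\bar q=\bar p$ and treat the guesses in turn. At each step we replace $\bar q$ by an extension of a tuple $\geq_{n-1}\bar q$ that begins with $\bar u$. A guess with $\bar u\not\leq_n\bar c$ needs no attention. For any other guess, put $\bar t=\bar cF(\bar c)$. We arrange that $\bar u\,\bar q(\bar v)$, followed by certain entries of $\bar q$, refutes $\bar t$. Later steps preserve this.

If $\bar t\not\leq_n\bar u\,\bar q(\bar v)$, it suffices to append suitable entries to $\bar q$. Otherwise, choose $\bar b$ with $\bar u\,\bar q(\bar v)\,\bar q\leq_{n-1}\bar t\bar b$. By freeness, there are $\bar a',\bar b',\bar e'$ such that $\bar t\bar b\leq_{n-1}\bar c\bar a'\bar b'$ and $\bar c\bar a'\bar e'$ refutes $\bar t$. Since $\bar u\leq_n\bar c$, there are $\bar a'',\bar b'',\bar e''$ with
\[\bar c\bar a'\bar b'\bar e'\leq_{n-1}\bar u\bar a''\bar b''\bar e''.\]
Hence $\bar u\,\bar q(\bar v)\,\bar q\leq_{n-1}\bar u\bar a''\bar b''$. Equalities between entries are preserved, so $\bar b''$ begins with $\bar u$ and $\bar b''(\bar v)=\bar a''$. Since $\bar u\bar a''\bar e''$ refutes $\bar t$, we may replace $\bar q$ by $\bar b''\bar e''$.

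When all guesses have been treated, truncate $\bar q$ to the length of $\bar p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $g$ be a $\Delta^0_{n+1}$ function with a $\Delta^0_n$ approximation $g(m,s)$. We describe an $(n-1)$-strategy, which reads the number played in round $s$ as $\langle g(0,s),\dots,g(s,s)\rangle$.

\emph{Construction:} We keep restraints $r_0\leq\dots\leq r_{l+1}$ and bounds $k_0,\dots,k_{l-1}$. Initially $l=0$ and $r_0=r_1=0$. Suppose that we receive the condition $p$ in round $s$. Let $m$ be least such that $m=l$ or $k_m<g(m,s)$, and let $i=m\bmod2$. We say that \emph{level $m$ acts}, and do the following.
\begin{description}
\item[Step 1] Set $k_m=\max\{g(m,s),r_{m+1}\}$, and extend $p^i$ to a length greater than $k_m$.
\item[Step 2] Apply Lemma \ref{lem:escape} to $p^i$, with $r=r_m$, and to all guesses whose entries are at most $k_m$. Search for a tuple as in the lemma and replace $p^i$ by it.
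\item[Step 3] Append at least one new element to each tuple, making sure that the $i$-th tuple contains $0,\dots,m$. Let $r_{m+2}$ be the length of the $i$-th tuple. Set $l=m+1$, discard the later parameters, and play the resulting condition.
\end{description}
By Lemma \ref{lem:game}, there is a run with the correct values $g(m,s)$ in which both diagrams are computable. Fix such a run.

\emph{Verification:} After the last action of the levels below $m$, level $m$ acts. It acts again only when $g(m,s)$ exceeds $k_m$, and so only finitely often. From now on, $r_m$ and $k_m$ denote the final values. They satisfy
\[r_{m+2}>k_m\geq\max\{g(m),r_{m+1}\}.\]

Let $i=m\bmod 2$. After the last action of level $m$, the first $r_{m+2}$ entries of the $i$-th tuple never change. Indeed, a level $m'>m$ of the other parity only extends this tuple, and one of the same parity keeps its first $r_{m'}\geq r_{m+2}$ entries. These entries include $0,\dots,m$. Hence the $i$-th tuples converge to a bijection $\pi_i:\omega\to A$. The $i$-th diagram therefore defines a computable structure $B_i$, and $\pi_i:B_i\to A$ is an isomorphism.

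\emph{Bounding $g$:} For $i<2$, take an isomorphism $h_i:A\to B_i$ with $h_i,h_i^{-1}\lepr\dd$. Given $r$, let
\[\bar c=h_i^{-1}(0,\dots,r-1)\quad\text{and}\quad\bar v=h_i(F(\bar c)),\]
and let $J_i(r)$ be the largest entry of $\bar c\bar v$. Since $F$ is computable, $J_i\lepr\dd$.

We claim that $J_i(r_m)>k_m$ when $i=m\bmod2$. If not, then $(\bar c,\bar v)$ was among the guesses at the last action of level $m$. The entries of the $i$-th tuple at positions up to $k_m$ have not changed since. But the automorphism $\pi_ih_i$ sends $\bar cF(\bar c)$ to $\pi_i(0,\dots,r_m-1)\,\pi_i(\bar v)$. So the guess was still alive after Step 2, a contradiction.

Let $H(x)=\max\{J_i(r):i<2,\ r\leq x\}$. If $x\geq r_m$, then $H(x)>\max\{g(m),r_{m+1}\}$. As $r_0=0$, induction gives $H^{m+1}(0)>\max\{g(m),r_{m+1}\}$ for all $m$. Thus a function $\lepr\dd$ bounds $g$, and Lemma \ref{lem:tools}(i) applies.
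\end{proof}

\section{Linear Orders}\label{sec:lin}

As a first application, we treat the infinite ordinals below $\omega^\omega$.

\begin{theorem}\label{thm:ord}
If $1\leq k<\omega$ and $\omega^k\leq\alpha<\omega^{k+1}$, then $\prcat(\alpha)=\cone(\Delta^0_{2k})$.
\end{theorem}

\begin{proof}
We use Ash's analysis of ordinals \cite{ash86} (see also \cite[Chapter 15]{ak00}). The ordinal $\alpha$ is $\Delta^0_{2k}$-categorical, and in the copy $A$ given by Cantor normal forms each $\leq_j$ is computable. For $j\geq1$, two tuples arranged in the same order are related by $\leq_j$ iff the corresponding intervals are. For $k\geq2$, we have $\omega^{k-1}\leq_{2k-2}\omega^{k-1}\cdot2$ but $\omega^{k-1}\not\leq_{2k-1}\omega^{k-1}\cdot2$.

Let $\dd\in\prcat(\alpha)$. Any two punctual copies of $\omega$ can be extended, by the same final segment, to punctual copies of $\alpha$. The unique isomorphism between these restricts to the copies of $\omega$. So $\dd\in\prcat(\omega)$, which is $\cone(\Delta^0_2)$ by Theorem \ref{thm:bkn}. This settles $k=1$.

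Let $k\geq2$. In a computable copy of $\alpha$, the initial segment of type $\omega$ is computable, and is $\Delta^0_2$-isomorphic to the standard copy of $\omega$. Replacing it by the standard copy and enumerating the rest slowly gives a punctual copy. Hence $\dd$ matches any two computable copies.

Given $\bar c$, let $\gamma$ be the least multiple of $\omega^{k-1}$ above all entries of $\bar c$ that are less than $\omega^k$. Put $a=\gamma+\omega^{k-1}$. We claim that $(\gamma,a)$ is $(2k-1)$-free over $\bar c$. Given $\bar b$, move each entry $a+\xi<\omega^k$ of $a\bar b$ to $a+\omega^{k-1}+\xi$. Among the intervals determined by $\bar c\gamma a\bar b$, only the one ending at $a$ changes its type, from $\omega^{k-1}$ to $\omega^{k-1}\cdot2$. The interval between $\gamma$ and $a$ changes in the same way. This proves the claim, and Theorem \ref{thm:free} gives $\dd\in\cone(\Delta^0_{2k})$.
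\end{proof}

\section{Boolean Algebras}\label{sec:ba}

We write $\interval(L)$ for the interval algebra of a linear order $L$, and $\eta$ for the order type of the rationals.

\begin{theorem}\label{thm:ba}
Let $B$ be a punctual Boolean algebra that is relatively $\Delta^0_n$-categorical, where $1\leq n<\omega$ is least. Then $\prcat(B)=\cone(\Delta^0_n)$.
\end{theorem}

The algebras $\interval(\omega^k)$ show that $n$ can be arbitrarily large \cite{ash87}. We first find a copy of $B$ to which Theorem \ref{thm:free} applies (Lemma \ref{lem:nice}), and then pass from computable to punctual copies (Lemmas \ref{lem:pad} and \ref{lem:bad2}). The first part is a variant of the analysis of back-and-forth types by Harris and Montalb\'an \cite{hm12}. We derive what we need directly, using types of points in the style of Flum and Ziegler \cite{fz80}.

We identify a countable Boolean algebra with the algebra of clopen subsets of its Stone space. All \emph{spaces} are metrisable Stone spaces, and all \emph{partitions} are finite and clopen, with empty pieces allowed. For spaces, the back-and-forth relations take the following form. We have $U\leq_0V$ iff both or neither are empty. We have $U\leq_{k+1}V$ iff for every partition $(V_i)$ of $V$ there is a partition $(U_i)$ of $U$ with $V_i\leq_kU_i$ for all $i$. These relations are preserved by finite disjoint unions. Two tuples are related by $\leq_k$ iff the corresponding pieces of the partitions they generate are \cite[Chapter 15]{ak00}.

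Working piece by piece, we see that a tuple is $k$-free over a partition iff its trace on some piece is $k$-free over $\emptyset$ in that piece. Call a space \emph{$k$-tame} if it has no $k$-free tuple over $\emptyset$. We obtain:
\begin{enumerate}[label=(T\arabic*)]
\item no tuple is $k$-free over a given partition iff all its pieces are $k$-tame;
\item a clopen subset of a $k$-tame space is $k$-tame.
\end{enumerate}

All points have the same \emph{$0$-type}. The \emph{$(k+1)$-type} of a point $p$ consists of its $k$-type together with the set of $k$-types that accumulate at $p$. There are finitely many $k$-types for each $k$, and the type of a point is the same in all its clopen neighbourhoods. Let $\nu_k(U)$ be the vector that gives, for each $k$-type, the number of points of that type in $U$, as an element of $\omega\cup\{\infty\}$. It is additive over partitions.

Call $U$ \emph{$(k+1)$-simple with centre $p\in U$} if every $k$-type that occurs in $U\setminus\{p\}$ accumulates at $p$. In this case $\nu_k(U)$ is determined by the $(k+1)$-type of $p$. Every sufficiently small clopen neighbourhood of $p$ is $(k+1)$-simple with centre $p$. So by compactness, every space has a partition into $(k+1)$-simple sets: take a finite cover by such sets with distinct centres, and make it disjoint while keeping a neighbourhood of each centre in its own set.

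\begin{lemma}\label{lem:count}
If $\nu_k(U)=\nu_k(V)$, then $U\leq_kV$ and $V\leq_kU$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Suppose that $\nu_{k+1}(U)=\nu_{k+1}(V)$, and let $(V_i)$ be a partition of $V$. Refine it into $(k+1)$-simple sets, and partition $U$ into such sets.

If one side has fewer centres of some $(k+1)$-type than the other, then that side has a point of this type that is not a centre. Cut a small simple neighbourhood of this point out of its piece, avoiding the old centre. The remainder of the piece is still simple. After finitely many steps, the pieces can be paired so that paired centres have the same $(k+1)$-type.

Paired pieces have the same $\nu_k$. Regrouping them gives a partition $(U_i)$ of $U$ with $\nu_k(U_i)=\nu_k(V_i)$. By induction $V_i\leq_kU_i$, so $U\leq_{k+1}V$. The other direction is symmetric.
\end{proof}

For an element $a$ of a Boolean algebra, let $z(a)$ be the number of atoms below $a$ if $a$ is a finite join of atoms, and $0$ otherwise.

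\begin{lemma}\label{lem:nice}
Let $B$ be an infinite computable Boolean algebra that is relatively $\Delta^0_n$-categorical for some finite $n$. Then $B$ has a computable copy $A$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The function $z$ and each relation $\leq_k$ are computable.
\item For each $k\geq1$, either $B$ is relatively $\Delta^0_k$-categorical, or there is a computable $F$ such that $F(\bar c)$ is $k$-free over $\bar c$ for every $\bar c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the Stone space of $B$, and let $\mathcal K$ be the class of finite disjoint unions of copies of clopen subsets of $X$.

\emph{The monoid of labels:} By Fact \ref{fact:scott} and (T1), $X$ has a partition into $n$-tame pieces. By (T2), so does every $U\in\mathcal K$. Hence each $U\in\mathcal K$ has a $\Sigma_N$ Scott sentence, where $N=n+2$. By Lemma \ref{lem:count}, it is determined up to homeomorphism by its \emph{label} $\nu_N(U)$.

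Let $M$ be the additive monoid of these labels. We identify a label with the homeomorphism type that it names. If $U\in\mathcal K$ and $\nu_N(U)=x_1+\dots+x_r$ in $M$, then $U$ is homeomorphic to the disjoint union of spaces with labels $x_i$. Thus
\begin{equation}\label{eq:split}
\text{every decomposition of $\nu_N(U)$ in $M$ is realised by a partition of $U$.}
\end{equation}
In particular, any two decompositions of a label have a common refinement. The monoid $M$ is generated by the finite set $Q$ of labels of $(N+1)$-simple clopen subsets of $X$.

\emph{Deciding $\leq_k$ on labels:} For $v\in\omega^Q$, let $[v]=\sum_qv_qq\in M$. Labels are vectors over $\omega\cup\{\infty\}$, so the relation $[v]=[w]$ is definable in Presburger arithmetic. We show by induction that so is
\[R_k=\{(v,w):[v]\leq_k[w]\}.\]
This is clear for $k=0$. Let $e_q$ denote the unit vectors, and let $S_k$ be the submonoid of $\omega^Q\times\omega^Q$ generated by the pairs $(e_q,u)\in R_k$. The Presburger definable sets are the semilinear sets \cite{gs66}, and a semilinear set generates a semilinear submonoid \cite{es69}. So $S_k$ is definable.

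In the definition of $U\leq_{k+1}V$, it suffices to consider partitions of $V$ with labels in $Q$. Indeed, every partition has such a refinement, and $\leq_k$ is preserved by unions. By \eqref{eq:split}, it follows that
\[(v,w)\in R_{k+1}\iff\forall w'\,\bigl([w']=[w]\to\exists v'\,([v']=[v]\wedge(w',v')\in S_k)\bigr).\]
This completes the induction.

\emph{The copy $A$:} We build an increasing sequence of finite algebras with an additive labelling $\mu$ by elements of $M$, in which only $0$ has label $0$. Start with $\mu(1)=\nu_N(X)$. For each element $a$ and each decomposition $\mu(a)=x+y$, we eventually split $a$ into parts labelled $x$ and $y$. To do so, search for a common refinement of $x+y$ and the decomposition given by the current atoms below $a$, and split these atoms accordingly.

Let $A$ be the union. The relation $\mu(a)=\nu_N(U)$ between elements of $A$ and clopen subsets of $X$ has the back-and-forth property, by the construction and \eqref{eq:split}. So there is an isomorphism from $A$ to $B$ that carries $\mu$ to $\nu_N$. Since $\mu$ is computable, and the entries of $\nu_N(U)$ add up to the number of points of $U$, we obtain (i).

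In fact, any first-order statement about given elements of $A$, built from the relations $\leq_j$ for $j$ below a fixed bound, is decidable. Describe each tuple by the labels of the partition it generates. A quantifier over elements then becomes a quantifier over decompositions of these labels, and the statement becomes a sentence of Presburger arithmetic.

\emph{Finding free tuples:} Fix $k\geq 1$, and suppose first that there is a $k$-free tuple over every $\bar c$. For each $q\in Q$ that is not $k$-tame, non-uniformly fix the labels of a $k$-free partition of a space with label $q$. Any partition with these labels is the image of that one under a homeomorphism, and so is also $k$-free.

Given $\bar c$, search for a partition $\bar d$ that refines the one generated by $\bar c$ and has labels in $Q$. By (T1), some piece is not $k$-tame. Search for a partition $\bar a$ of that piece with the fixed labels. Then $\bar a$ is $k$-free over $\bar d$, and hence over $\bar c\bar d$. We may take $F(\bar c)=\bar d\bar a$.

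\emph{Finding a Scott family:} Suppose instead that no tuple is $k$-free over $\bar c$. Given $\bar a$, we can search for $\bar b$ such that, for all $\bar x$ and $\bar y$,
\[\bar c\bar a\bar b\leq_{k-1}\bar c\bar x\bar y\quad\Longrightarrow\quad\bar c\bar a\leq_k\bar c\bar x.\]
By Fact \ref{fact:scott}, the condition $\exists\bar y\,(\bar c\bar a\bar b\leq_{k-1}\bar c\bar x\bar y)$ defines the orbit of $\bar a$ over $\bar c$.

It remains to express $\bar t\leq_j\bar x$, uniformly in $\bar t$, by a computable $\Pi_j$ formula $\theta^j_{\bar t}(\bar x)$. For $j=0$, say which pieces of the generated partition are empty. For the inductive step, take
\[\theta^{j+1}_{\bar t}(\bar x)=\bigwedge_{\bar s}\forall\bar y\,\neg\theta^j_{\bar s}(\bar x,\bar y).\]
Here $\bar s$ ranges over the decidable set of tuples with $|\bar s|\geq|\bar t|$ for which no $\bar d$ satisfies $\bar s\leq_j\bar t\bar d$. We obtain a c.e.\ Scott family of computable $\Sigma_k$ formulas, so $B$ is relatively $\Delta^0_k$-categorical.
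\end{proof}

To build punctual algebras, we use the following observation. If $B_0\subseteq B_1\subseteq\cdots$ is a primitive recursive sequence of finite algebras with $|B_s|>s$, then numbering the elements in order of appearance makes the union punctual.

\begin{lemma}\label{lem:pad}
Let $C$ be an infinite computable Boolean algebra with $C\not\cong\interval(\omega\cdot\eta)$. Then $C$ is isomorphic to a punctual algebra by a map computable from the set of atoms of $C$, and in particular by a $\Delta^0_2$ map.
\end{lemma}

\begin{proof}
There is a nonzero $c\in C$ such that the algebra below $c$ is atomless or isomorphic to $\interval(\omega)$. Otherwise $C$ would be atomic, and atomless modulo the ideal generated by its atoms, and this characterises $\interval(\omega\cdot\eta)$ (see \cite{gon97}).

Using the set of atoms, we can compute an isomorphism from the algebra below $c$ to a standard punctual copy $P$. The product of $P$ with the algebra below $\neg c$ is made punctual by enumerating the second factor slowly.
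\end{proof}

\begin{lemma}\label{lem:bad2}
Let $B$ be as in Theorem \ref{thm:ba}. If $B$ has infinitely many atoms and $B\not\cong\interval(\omega\cdot\eta)$, then $\prcat(B)\subseteq\cone(\Delta^0_2)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:nice} and \ref{lem:pad}, there is a punctual copy $A$ in which $z$ is computable. Let $a_0,a_1,\dots$ be a computable list of its atoms, without repetitions. Let $g$ be a $\Delta^0_2$ function, increased if necessary so that $g(m)\geq a_{m+1}$. The function $G(m)=1+\max\{z(a):a\leq g(m)\}$ is $\Delta^0_2$, so it has a primitive recursive approximation $G(m,s)$.

\emph{Construction:} We build an extension $A'$ of $A$. At stage $s$, add the subalgebra of $A$ generated by $0,\dots,s$. Then, for each $m\leq s$ such that $a_m\leq s$ has been computed within $s$ steps, split $a_m$ until it has at least $G(m,s)$ pieces. The algebra $A'$ is punctual, and the inclusion $\iota:A\to A'$ is primitive recursive.

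\emph{Verification:} Each atom of $A$ is a finite join of atoms of $A'$, each atom of $A'$ lies below an atom of $A$, and $A'$ is generated by $A$ and the atoms of $A'$. Since $A$ has infinitely many atoms, these conditions imply $A'\cong A$ by the Remmel--Vaught theorem \cite{rem81}.

Let $\dd\in\prcat(B)$, and let $h\lepr\dd$ be an isomorphism from $A'$ to $A$. Then $z(h\iota(a_m))\geq G(m)$, and so $h\iota(a_m)>g(m)$. Put $H(x)=\max_{a\leq x}h\iota(a)$. If $x\geq a_m$, then $H(x)>g(m)\geq a_{m+1}$. Therefore $H^{m+1}(a_0)>g(m)$ for all $m$, and Lemma \ref{lem:tools}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ba}]
Fact \ref{fact:upper} gives $\cone(\Delta^0_n)\subseteq\prcat(B)$. Theorem \ref{thm:bkn} covers the case $n=1$ and the algebra $\interval(\omega\cdot\eta)$, for which $n=3$. So assume that $n\geq2$ and $B\not\cong\interval(\omega\cdot\eta)$. Then $B$ has infinitely many atoms, as otherwise it would be relatively computably categorical.

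Let $\dd\in\prcat(B)$. By Lemma \ref{lem:bad2}, $\dd\in\cone(\Delta^0_2)$. By Lemma \ref{lem:pad}, $\dd$ therefore matches any two computable copies of $B$. Since $B$ is not relatively $\Delta^0_{n-1}$-categorical, the copy $A$ from Lemma \ref{lem:nice} satisfies the hypotheses of Theorem \ref{thm:free} with $n-1$ in place of $n$. Hence $\dd\in\cone(\Delta^0_n)$.
\end{proof}

The theorem implies its Turing counterpart.

\begin{corollary}
For $B$ and $n$ as in Theorem \ref{thm:ba}, the degree of categoricity of $B$ is $\mathbf 0^{(n-1)}$.
\end{corollary}

\begin{proof}
The degree $\mathbf 0^{(n-1)}$ computes isomorphisms between all computable copies. Suppose that $X$ does too. Then every PR-degree above all $X$-computable functions lies in $\prcat(B)=\cone(\Delta^0_n)$. By Lemma \ref{lem:tools}(iii), $\emptyset^{(n-1)}\leq_TX$.
\end{proof}

\section{Trees as Partial Orders}\label{sec:trees}

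Finally, Theorem \ref{thm:ba} has no analogue for trees, even those of finite height.

\begin{corollary}\label{cor:tree}
There is a relatively $\Delta^0_3$-categorical punctual tree with three levels whose spectrum is not $\cone(\Delta^0_\alpha)$ for any $\alpha$.
\end{corollary}

\begin{proof}
Let $E$ be as in Theorem \ref{thm:equiv}(3). The tree $T(E)$ has a root, a successor of the root for each class of $E$, and a leaf above that successor for each member of the class.

In any copy of $T(E)$, fix the root. We can decide the level of any other node, and find the parent of a leaf, by searching for a second non-root node comparable with it. So the copy is effectively isomorphic to $T(C)$ for a copy $C$ of $E$ that it computes. In particular, $T(E)$ is relatively $\Delta^0_3$-categorical.

Every computable copy of $T(E)$ is computably isomorphic to a punctual one, by padding with leaves above a node that represents an infinite class. Also, isomorphisms $C\to C'$ and $T(C)\to T(C')$ are obtained from each other by composing with computable maps. Together with Lemma \ref{lem:eqd2}, this gives
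\[\prcat(T(E))\cap\cone(\Delta^0_1)=\prcat(E).\]
If $\prcat(T(E))$ were $\cone(\Delta^0_\alpha)$, then so would be $\prcat(E)$, contrary to Theorem \ref{thm:equiv}.
\end{proof}

\end{document}
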